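\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{eje}{Example}[section]
\newtheorem{rem}{Remark}[section]
\def\N{{\mathbb N}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\H{{\mathcal H}}
\def\ph{\varphi}

\title[Equilibrium states beyond the Bowen property]{Equilibrium states and hidden Gibbs measures beyond the Bowen property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37D35, 37B10, 82B26}
\keywords{Thermodynamic formalism, sub-additive sequences, Bowen property, phase transitions, hidden Gibbs measures}

\begin{document}

\begin{abstract}
We study sub-additive sequences on arbitrary subshifts over countable alphabets, when joining a word of length $n$ to other words may cost an unbounded factor $K(n)$. For doubling $K$ we prove that the equilibrium state is unique if $\sum_n n/K(n)^2=\infty$. This test is optimal: whenever the series converges, there is a continuous potential on the full $2$-shift whose $n$th Birkhoff sums oscillate by at most $\log K(n)+O(1)$ on $n$-cylinders and which has more than one equilibrium state. In particular we find the transition constant asked for by Pavlov. As an application, we extend theorems of Iommi, Lacalle and Yayama on Gibbs measures and their factors to non-sofic shifts, to sequences without the Bowen property and to maps with infinite fibres.
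\end{abstract}

\maketitle

\section{Introduction}

Bowen \cite{Bo} proved that a potential on an expansive system with specification has only one equilibrium measure, provided that its Birkhoff sums have bounded oscillation on dynamical balls. On a shift space the hypothesis reads $\sup_n M_n<\infty$, where $\log M_n$ is the largest oscillation of the $n$th Birkhoff sum on a cylinder of length $n$. The theorem has been carried over to almost-additive sequences \cite{Ba,Mu}, to quasi-multiplicative sub-additive sequences \cite{Fe}, and to countable alphabets \cite{MU,Sa,IY,KR}. Iommi, Lacalle and Yayama \cite[Theorems 5.1 and 6.1]{ILY} brought these extensions together. They showed that a summable quasi-multiplicative Bowen sequence on a finitely irreducible countable sofic shift has a unique ergodic Gibbs measure, which under an entropy condition is the unique equilibrium measure, and they applied this to factors of Gibbs measures. They also considered sequences for which $M_n$ and the quasi-multiplicativity constants deteriorate with $n$. For those they obtained a variational principle but no uniqueness, and they left existence open in the remark following their Theorem 6.2. Later, K\"aenm\"aki and Morris \cite{KM} described the equilibrium states of the singular value function over countable alphabets, and Yayama \cite{Ya} characterized the sequences over finite alphabets which have a Gibbs measure; such sequences necessarily have bounded $M_n$.

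How fast can $M_n$ grow before uniqueness is lost? The best answer in terms of $M_n$ that we know of is due to Pavlov \cite{Pa}. He proved uniqueness for a single potential when $\liminf \log M_n/\log n=0$, and noted that his proof works below $1/6$. Examples of Hofbauer type \cite{Ho} rule out any constant above $1$, and Pavlov asked for the transition constant in $[1/6,1]$. A related theorem of Berbee \cite{Be} gives uniqueness when $\sum_n\exp(-r_1-\dots-r_n)=\infty$, where $r_k$ is the $k$th variation of the potential. Since $\log M_n\le r_1+\dots+r_n$, one might expect $\sum_n 1/M_n=\infty$ to be the right condition. A different relaxation, which keeps a uniform bound on a large family of words, is developed in \cite{CT}.

In this paper we show that the right condition is a different one. Let $K$ be non-decreasing, with $K(2n)/K(n)$ bounded. Then the bound $M_n=O(K(n))$ forces uniqueness if and only if
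\begin{equation}\label{test}
\sum_{n\ge1}\frac{n}{K(n)^2}=\infty .
\end{equation}
Thus $\log M_n\le \log n+a\log\log n+O(1)$ forces uniqueness exactly when $a\le 1/2$. Pavlov's constant is $1$, and $\sum 1/M_n=\infty$ is not sufficient. Sufficiency of \eqref{test} is part of Theorem \ref{main}. It holds for sub-additive sequences on any subshift over a countable alphabet, with $K$ measuring the loss of quasi-multiplicativity. Necessity is Theorem \ref{sharp}, and already holds for continuous potentials on two symbols. Theorem \ref{main} also covers the weaker condition (D2) of \cite{ILY}, in which the loss may depend on both of the words being joined. There the exact threshold is $\liminf K(n)/n=0$ (see Example \ref{linear}). For bounded $K$ we recover \cite[Theorem 5.1]{ILY} without the sofic hypothesis (Theorem \ref{gibbs}).

Section \ref{back} contains the definitions and Section \ref{examples} the first examples. In Section \ref{vp} we prove the existence of equilibrium states by standard arguments. Uniqueness is proved in Section \ref{unique}. We borrow from \cite{Pa} the idea of producing too many words by alternating words whose prefixes and suffixes are typical for two different measures. Two further ingredients are needed to reach \eqref{test}: a lower bound for the weight of such words which loses only a constant, and a recursion which refines each junction at all smaller scales. The balance between the cost of a junction and the entropy of its position goes back to Thouless \cite{Th}, and the recursion is reminiscent of the renormalization flow for the inverse square Ising chain \cite{Ko}.

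Section \ref{hidden} treats hidden Gibbs measures, and answers the existence question of \cite{ILY} under a summability condition. Section \ref{bowen} proves that \eqref{test} is optimal.

\section{Background}\label{back}

\subsection{Sequences and weights}
Let $A$ be a finite or countable alphabet. A \emph{subshift} is a non-empty closed set $X\subset A^\N$ with $\sigma X\subset X$. We write $|w|$ for the length of a word and $[w]$ for its cylinder, and call $w$ \emph{allowable} if $[w]$ meets $X$. Let $\F=\{\log f_n\}_{n\ge1}$ be a sequence of continuous functions on $X$, and put
\[
M_n=\sup\{f_n(x)/f_n(y): x,y\in X,\ x_i=y_i \text{ for } i\le n\}.
\]
The sequence is \emph{Bowen} if $\sup M_n<\infty$. It has \emph{tempered variation} if every $M_n$ is finite and $\log M_n=o(n)$. We keep the labels of \cite{ILY} for the following two conditions.
\begin{itemize}
\item[(C1)] There is $C\ge0$ with $f_{n+m}\le e^C f_n\cdot f_m\circ\sigma^n$ for all $n,m$.
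\item[(C4)] $\sum_{a\in A}\sup_{[a]}f_1<\infty$.
\end{itemize}
The sequence is \emph{almost-additive} if it satisfies (C1) and $f_{n+m}\ge e^{-C} f_n\cdot f_m\circ\sigma^n$. An example is $f_n=e^{S_nf}$, where $S_nf$ is the Birkhoff sum of a potential $f$.

\begin{defi}
A \emph{weight} is a function $\ph\ge0$ on words, equal to $1$ on the empty word, such that $\ph(uv)\le\ph(u)\ph(v)$ and $0<Z_n:=\sum_{|w|=n}\ph(w)<\infty$ for all $n$. Its \emph{pressure} is $P=\lim\frac1n\log Z_n=\inf\frac1n\log Z_n$. For a set $U$ of words we write $\ph(U)=\sum_{w\in U}\ph(w)$.
\end{defi}

If $\F$ satisfies (C1) and (C4), the \emph{weight of $\F$} is $\ph(w)=e^C\sup_{[w]}f_{|w|}$ on non-empty allowable words, and $0$ on non-allowable words. Its pressure is the topological pressure $P(\F)$ of \cite{ILY}.

\subsection{Equilibrium states}
Over an infinite alphabet entropy and energy may both be infinite, so we combine them by means of relative entropy $D(\cdot\|\cdot)$, as is usual in statistical mechanics. Let $q_n=\ph/Z_n$, a probability vector on $A^n$. For a probability vector $m$ on $A^n$ put
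\[
\Phi(m)=\sum_w m(w)\log\frac{\ph(w)}{m(w)}=\log Z_n-D(m\|q_n)\in[-\infty,\log Z_n].
\]
This function is concave and upper semi-continuous. The log-sum inequality gives, for $U\subset A^n$,
\begin{equation}\label{logsum}
\Phi(m)\le m(U)\log\ph(U)+m(U^c)\log\ph(U^c)+\log2 .
\end{equation}
Relative entropy with respect to a product measure is super-additive. Hence, if $m$ lives on $A^{n}\times A^{k}$ and has marginals $m'$ and $m''$, then
\begin{equation}\label{subadd}
\Phi(m)\le\Phi(m')+\Phi(m'').
\end{equation}
For an invariant probability measure $\mu$ on $A^\N$, let $\Phi_n(\mu)$ be the value of $\Phi$ on $(\mu[w])_{|w|=n}$. By \eqref{subadd}, the \emph{free energy} $\Phi(\mu)=\lim\Phi_n(\mu)/n=\inf\Phi_n(\mu)/n$ exists, and it is at most $P$.

\begin{defi}
Suppose $P>-\infty$. An invariant measure $\mu$ is an \emph{equilibrium state} if $\Phi(\mu)=P$, that is, if $\Phi_n(\mu)\ge nP$ for all $n$. It is a \emph{classical equilibrium measure} for $\F$ if $\Lambda(\mu):=\lim\frac1n\int\log f_n\,d\mu>-\infty$ and $h_\mu(\sigma)+\Lambda(\mu)=P$. It is \emph{Gibbs} for $\F$ if, for some $P'$, the ratios $\mu[x_1\dots x_n]/(e^{-nP'}f_n(x))$, $x\in X$, are bounded away from $0$ and $\infty$.
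\end{defi}

An equilibrium state for the weight of $\F$ vanishes on non-allowable cylinders, so it lives on $X$. The first two notions are compared in Proposition \ref{classical}. They agree for sequences with tempered variation over a finite alphabet.

\subsection{Gluing conditions}
Throughout, $K:\N\to[1,\infty)$ is non-decreasing. We call $K$ \emph{doubling} if $K(2n)\le QK(n)$ for some $Q$ and all $n$. Given an integer $p\ge0$ and non-empty words $u_i$, write
\[
\ph(u_1*\dots*u_k)=\sum_{|w_1|,\dots,|w_{k-1}|\le p}\ph(u_1w_1u_2\cdots w_{k-1}u_k).
\]
We consider two conditions, each required to hold for some $p$ and all non-empty words.
\begin{itemize}
\item[(G1)] $\ph(u_1*\dots*u_k)\ge\prod_{i=1}^k\ph(u_i)/K(|u_i|)$ for all $k$.
\item[(G2)] $\ph(u*v)\ge\ph(u)\ph(v)/K(|u|+|v|)$.
\end{itemize}

\begin{lema}\label{tree}
Suppose that (G2) holds with $K$ doubling. If $k$ is a power of $2$ and all $|u_i|\le n$, then
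\[
\ph(u_1*\dots*u_k)\ge\prod_{i=1}^k\frac{\ph(u_i)}{Q^{p+2}K(n)}.
\]
Under this hypothesis, and also under (G1), we have $P>-\infty$.
\end{lema}

\begin{proof}
Join the words in pairs, then join the results in pairs, and so on. Round $i$ has $k/2^i$ junctions. Each involves total length at most $2^i(n+p)\le2^{i+p}n$, and so costs at most $Q^{i+p}K(n)$. Now use $\sum_{i\ge1}(i+p)2^{-i}=p+2$. For the last statement take every $u_i$ equal to one letter of positive weight. This gives $c^k\le(p+1)^k\sum_{k\le n\le k(p+1)}Z_n$ for some $c>0$ and infinitely many $k$.
\end{proof}

\section{Examples}\label{examples}

\begin{eje}[\textbf{The conditions of \cite{ILY}}]\label{ily}
Condition (D2) of \cite{ILY} asks that for allowable $u,v$ of lengths $n,m$ there be $w$ with $|w|\le p$ and
\[
\sup_{[uwv]}f_{n+|w|+m}\ge D_{n,m}\sup_{[u]}f_n\,\sup_{[v]}f_m,
\]
where $D_{n,m}>0$ is non-increasing and sub-exponential in each index. Condition (C2) is the case of constant $D_{n,m}$. Clearly (D2) implies (G2) with $K(n)=\max\{1,e^C/D_{n,n}\}$. If $D_{n,m}$ does not depend on $m$, then joining words from right to left gives (G1) with the same $K$.
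\end{eje}

A subshift is \emph{finitely irreducible} if there is a finite set $\mathcal W$ of allowable words such that any two allowable words $u,v$ have an allowable concatenation $uwv$ with $w\in\mathcal W$.

\begin{lema}\label{aa}
Let $\F$ be an almost-additive sequence with tempered variation on a finitely irreducible subshift, satisfying (C4). Then its weight satisfies (G1) with $K(n)=c\max_{i\le n}M_i$ for some constant $c$.
\end{lema}

\begin{proof}
Given allowable words $u_i$, choose $w_i\in\mathcal W$ successively so that $z=u_1w_1\cdots w_{k-1}u_k$ is allowable. Evaluate $f_{|z|}$ at a point of $[z]$ and split it by almost-additivity. The factor belonging to $u_i$ is at least $e^{-C}\ph(u_i)/M_{|u_i|}$. The factors belonging to the $w_i$ are bounded below, because $\mathcal W$ is finite and each $M_n$ is finite.
\end{proof}

\begin{rem}\label{twosided}
The same proof applies to a continuous potential on a two-sided full shift over a finite alphabet, with $\ph(w)$ and $M_n$ defined by two-sided cylinders. This is the setting of Pavlov's question.
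\end{rem}

\begin{eje}[\textbf{Two equilibrium states under (G2) with $K(n)=8n$}]\label{linear}
Let $A=\{0,1\}$. Put $\ph(w)=1$ if $w$ is constant, and otherwise define recursively
\[
\ph(w)=\max\Big\{\frac{\ph(u)\ph(v)}{8|w|}: w=uv,\ u,v\text{ non-empty}\Big\}.
\]
Then $\ph\le1$, and (G2) holds with $p=0$ and $K(n)=8n$.

We check $\ph(xy)\le\ph(x)\ph(y)$ by induction on $|xy|$. We may assume that $xy$ is not constant and that $x,y$ are non-empty. Let $xy=uv$ attain the maximum. If $u=x$ we are done. Otherwise, by symmetry, suppose that $x=uu'$ and $v=u'y$. Then
\[
\ph(xy)\le\frac{\ph(u)\ph(u')\ph(y)}{8|x|}\le\ph(x)\ph(y).
\]
Next, $Z_n\le2+\frac1{8n}\sum_{0<k<n}Z_kZ_{n-k}$, so $2\le Z_n\le4$ by induction and $P=0$. The point masses at both fixed points are therefore equilibrium states. Note that $f_n(x)=\ph(x_1\dots x_n)$ is a Bowen sequence satisfying (C1), (C4) and (D2), with $D_{n,m}=1/(8(n+m))$.
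\end{eje}

\section{Variational principle}\label{vp}

No gluing condition is needed for existence. Choose a word of length $n$ with law $q_n$ and extend it by a fixed letter to a point $x\in A^\N$. Let $\mu^{(n)}$ be the average of the laws of $\sigma^ix$ for $0\le i<n$. The next proof is an adaptation of Misiurewicz's argument (see \cite{Wa}).

\begin{teo}\label{exist}
Let $\ph$ be a weight with $P>-\infty$. The sequence $\mu^{(n)}$ is tight and each of its limit points is an equilibrium state. The equilibrium states form a compact convex set whose extreme points are ergodic.
\end{teo}

\begin{proof}
Applying \eqref{logsum} to cofinite sets $U$ of small weight shows that, on each $A^k$, the vectors $m$ with $\Phi(m)\ge-c$ form a tight family. Let $m_{n,k}$ be the average over $0\le i\le n-k$ of the law of $w_{i+1}\dots w_{i+k}$ under $q_n$. For each residue modulo $k$, split $\{1,\dots,n\}$ into blocks of length $k$ and fewer than $2k$ single letters, and apply \eqref{subadd} to $\Phi(q_n)=\log Z_n$. Adding over the residues and using concavity gives
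\[
k\log Z_n\le(n-k+1)\Phi(m_{n,k})+2k^2\log^+Z_1 .
\]
Hence $\liminf_n\Phi(m_{n,k})\ge kP$. The law of the first $k$ letters under $\mu^{(n)}$ is within $k/n$ of $m_{n,k}$ in total variation. So $\mu^{(n)}$ is tight, and every limit point $\mu$ is invariant and has $\Phi_k(\mu)\ge kP$ for all $k$.

The set defined by these inequalities is closed, convex and tight. Moreover
\[
\Phi_n(t\mu+(1-t)\nu)\le t\Phi_n(\mu)+(1-t)\Phi_n(\nu)+\log2,
\]
so it is a face of the set of invariant measures. Its extreme points are therefore ergodic.
\end{proof}

Write $H_n(\mu)=-\sum_{|w|=n}\mu[w]\log\mu[w]$.

\begin{prop}\label{classical}
Let $\F$ have tempered variation and satisfy (C1), (C4) and $P>-\infty$. Its classical equilibrium measures are exactly the equilibrium states with $H_1(\mu)<\infty$. Every equilibrium state is classical if
\begin{equation}\label{moment}
\sum_{a\in A}\ph(a)^t<\infty\quad\text{for some }t\in(0,1).
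\end{equation}
\end{prop}

\begin{proof}
The sequence $\Lambda_n=\sum_{|w|=n}\mu[w]\log\ph(w)$ is sub-additive and is within $C+\log M_n$ of $\int\log f_n\,d\mu$. So $\Lambda(\mu)=\inf\Lambda_n/n$. If $\Lambda_1>-\infty$, in particular if $\Lambda(\mu)>-\infty$, then $H_1(\mu)\le\log Z_1-\Lambda_1<\infty$. If $H_1(\mu)<\infty$, then $\Phi_n=H_n+\Lambda_n$, and so $\Phi(\mu)=h_\mu(\sigma)+\Lambda(\mu)$ with finite entropy. This proves the first claim. For an equilibrium state, Jensen's inequality gives $P\le\Phi_1(\mu)\le(1-t)\Lambda_1+\log\sum_a\ph(a)^t$. Thus \eqref{moment} implies $\Lambda_1>-\infty$.
\end{proof}

Condition \eqref{moment} plays the role of the condition in \cite{KM} that the parameter exceed the finiteness threshold. Some such condition is needed, as is shown by $\ph(w)=\prod\ph(w_i)$ with $(\ph(a))_a$ a probability vector of infinite entropy.

\section{Uniqueness of equilibrium states and Gibbs measures}\label{unique}

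\subsection{The main results}

\begin{teo}\label{main}
Let $\ph$ be a weight over a countable alphabet. Suppose that one of the following holds.
\begin{itemize}
\item[(i)] $\ph$ satisfies (G1), $K$ is doubling and $\sum_n n/K(n)^2=\infty$.
\item[(ii)] $\ph$ satisfies (G2), $K$ is doubling and $\liminf K(n)/n=0$.
\item[(iii)] $\ph$ satisfies (G1) and $\liminf\log K(n)/\log n<1$.
\end{itemize}
Then $\ph$ has exactly one equilibrium state, and it is ergodic.

In particular, let $\ph$ be the weight of a sequence $\F$ with tempered variation satisfying (C1) and (C4), on an arbitrary subshift. Then $\F$ has at most one classical equilibrium measure, and exactly one if \eqref{moment} holds.
\end{teo}

If $K$ fails the growth condition in (ii), Example \ref{linear} satisfies (G2) with a multiple of $K$. So (ii) is optimal. The optimality of (i) and (iii) is shown in Section \ref{bowen}. The proof rests on two lemmas, which are proved in Section \ref{lemmas}.

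\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tree}, $P$ is finite. Replacing $\ph(w)$ by $e^{-P|w|}\ph(w)$ multiplies $K$ by a constant, so we assume $P=0$. Then $Z_n\ge1$ and $\log Z_n=o(n)$. The last statement will follow from Proposition \ref{classical}. By Theorem \ref{exist} and the Krein--Milman theorem, it suffices to derive a contradiction from the existence of two distinct ergodic equilibrium states $\mu^+$ and $\mu^-$.

\emph{Pieces.} Choose a bounded function $\chi$ of the first $n_0$ letters with $\int\chi\,d\mu^\pm=\pm1$. Let $S(u)$ be the sum of $\chi$ over all occurrences of subwords of length $n_0$ in $u$. With $\Gamma=n_0\sup|\chi|$ we have $|S(uv)-S(u)-S(v)|\le\Gamma$. For $s=\pm1$, call $u$ \emph{$s$-typical} if
\[
\big|S(u)-s|u|\big|\le10^{-3}|u|+R .
\]
A \emph{piece of sign $s$} is a word all of whose prefixes and suffixes are $s$-typical. A position $t$ is \emph{$s$-clean} in $x_1\dots x_n$ if all suffixes of $x_1\dots x_t$ and all prefixes of $x_{t+1}\dots x_n$ are $s$-typical. The word between two $s$-clean positions is a piece of sign $s$.

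Fix $\eta\in(0,1/32]$. By the ergodic theorem, applied forwards and backwards in the natural extension, we can choose $R$ such that for both signs and all $0\le t\le n$, position $t$ is $s$-clean with $\mu^s$-probability at least $1-\eta$. Let $a^s(L)$ be the total weight of the pieces of sign $s$ with length in $[L,2L]$.

\begin{lema}\label{many}
There is $c_0>0$ such that for every $N\in\N$ some integer $r\ge2$ satisfies
\[
a^+(rN)\,a^-(rN)\ge c_0e^rN^2 .
\]
\end{lema}

\emph{Decompositions.} Put $L_0=\lceil R+\Gamma\rceil+p+1$, and let $L_1,\dots,L_J$ be integers with $L_j\ge200L_{j-1}$. Define sets $\Omega_j$ of finite strings of integers as follows. The set $\Omega_0$ consists of the empty string, and
\[
\Omega_j=\Omega_{j-1}\cup\{\omega\,j\,\omega'\,j\,\omega'':\omega,\omega',\omega''\in\Omega_{j-1}\}.
\]
All these strings have even length. Fix $k\ge1$. A \emph{pattern} is a string
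\[
j_1\dots j_m=J\,\omega_1\,J\,\omega_2\cdots J\,\omega_{2k-1}\,J,\qquad\omega_i\in\Omega_{J-1}.
\]
A \emph{decomposition} of a word $z$ consists of a pattern and a factorization $z=u_1w_1\cdots w_{m-1}u_m$, where $|w_i|\le p$ and $u_i$ is a piece of sign $(-1)^{i-1}$ with length in $[L_{j_i},2L_{j_i}]$. We call $j_i$ the \emph{level} of $u_i$.

\begin{lema}\label{decode}
Let $B=7(24L_0+1)^2$. For every word $z$, the sum of $B^{-m}$ over all decompositions of $z$ is at most $1$. A word which has a decomposition has length at most $6kL_J$.
\end{lema}

\emph{The basic inequality.} In cases (i) and (iii) let $K_j=K(2L_j)$. In case (ii) we use only $J=1$ and $k$ a power of $2$, and let $K_1=Q^{p+2}K(2L_1)$. Put
\[
\beta_j=\frac{a^+(L_j)\,a^-(L_j)}{B^2K_j^2},\qquad W_0=1,\qquad W_j=W_{j-1}+\beta_jW_{j-1}^3 .
\]
Sum $B^{-m}\ph(z)$ over all words $z$ and all their decompositions. By (G1), or Lemma \ref{tree}, each entry $j$ of a pattern contributes at least $a^s(L_j)/(BK_j)$, where $s$ is its sign. The two entries $j$ in $\omega j\omega'j\omega''$ have opposite signs, so the product of these factors, summed over $\Omega_j$, is $W_j$. By Lemma \ref{decode},
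\[
\beta_J^k\,W_{J-1}^{2k-1}\le\sum_{n\le6kL_J}Z_n=e^{o(k)} .
\]
Letting $k\to\infty$ we obtain
\begin{equation}\label{kraft}
\beta_JW_{J-1}^2\le1 .
\end{equation}

If $K$ is doubling, then $K(2rN)\le Q(2r)^{\log_2Q}K(N)$. The factor $e^r$ in Lemma \ref{many} absorbs any power of $r$. So if $L_j=rN$ is given by that lemma, then
\begin{equation}\label{beta}
\beta_j\ge c\,r^2N^2/K(N)^2,
\end{equation}
where $c>0$ does not depend on $N$, $r$ or $j$.

\emph{Case (i).} Define inductively $N_j=200L_{j-1}$ and $L_j=r_jN_j$, with $r_j$ given by Lemma \ref{many}. Since $N_{j+1}=200r_jN_j$, inequality \eqref{beta} gives
\[
\beta_j\ge\frac{c}{200^2}\sum_{N_j\le n<N_{j+1}}\frac n{K(n)^2},
\]
and hence $\sum\beta_j=\infty$. On the other hand, \eqref{kraft} holds for every $J$, so $\xi_j=\beta_jW_{j-1}^2$ lies in $[0,1]$. We have $W_j=W_{j-1}(1+\xi_j)$, and $1-(1+\xi)^{-2}\ge\frac34\xi$ on $[0,1]$. Therefore
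\[
W_{j-1}^{-2}-W_j^{-2}\ge\tfrac34\,\xi_jW_{j-1}^{-2}=\tfrac34\beta_j .
\]
Summing gives $\sum\beta_j\le4/3$, a contradiction.

\emph{Case (ii).} For $N\ge200L_0$, take $L_1=rN$ from Lemma \ref{many}. Then \eqref{kraft} and \eqref{beta} give $K(N)^2\ge cN^2$, a contradiction.

\emph{Case (iii).} Summing (G1) over words $u_i$ of length $\ell$ gives
\[
(Z_\ell/K(\ell))^k\le(p+1)^k\sum_{n\le k(\ell+p)}Z_n,
\]
so $Z_\ell\le(p+1)K(\ell)$. The set $U$ of pieces of sign $s$ and length $\ell$ has $\mu^s$-measure at least $1-2\eta$. Since $\Phi_\ell(\mu^s)\ge0$, inequality \eqref{logsum} gives $\ph(U)\ge\frac14Z_\ell^{-4\eta}$. Thus $a^s(L)\ge c'LK(2L)^{-4\eta}$. Now \eqref{kraft} with $J=1$ gives $L^2=O(K(2L)^{2+8\eta})$. Hence $\liminf\log K(n)/\log n\ge1/(1+4\eta)$, which is false when $\eta$ is small.
\end{proof}

When $K$ is bounded, the familiar estimates of \cite{Bo,Fe} identify the equilibrium state. By Example \ref{ily}, the following result contains \cite[Theorem 5.1]{ILY}.

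\begin{teo}\label{gibbs}
Let $\F$ be a Bowen sequence on any subshift over a countable alphabet, satisfying (C1), (C4) and (G2) with constant $K$. Then $\F$ has a unique invariant Gibbs measure $\mu$. It is ergodic and is the unique equilibrium state. If $\sum_a\ph(a)\log\ph(a)>-\infty$, then $\mu$ is the unique classical equilibrium measure. Otherwise there is none.
\end{teo}

\begin{proof}
Normalize so that $P=0$, and let $C_1=K\sum_{\ell\le p}Z_\ell$. Summing (G2) gives $Z_nZ_m\le C_1Z_{n+m}$, whence $1\le Z_n\le C_1$. For a non-empty word $w$ and $i,j\ge1$, put $T_{i,j}=\sum_{|u|=i,|v|=j}\ph(uwv)$. Then $T_{i,j}\le C_1^2\ph(w)$. Using (G2) twice, and then $T_{i+a,j+b}\le Z_aT_{i,j}Z_b$, we get
\[
\ph(w)\le Z_iZ_j\ph(w)\le K^2\sum_{0\le a,b\le p}T_{i+a,j+b}\le C_1^2T_{i,j}.
\]
Hence a limit point $\mu$ of $\mu^{(n)}$ satisfies $C_1^{-3}\ph(w)\le\mu[w]\le C_1^2\ph(w)$. As $\F$ is Bowen, $\mu$ is Gibbs. Any invariant Gibbs measure has $P'=P$ and $\Phi_n=nP+O(1)$, so it is an equilibrium state. Theorem \ref{main}(ii) now gives uniqueness and ergodicity. Finally, $H_1(\mu)<\infty$ if and only if $\sum_a\ph(a)\log\ph(a)>-\infty$, and Proposition \ref{classical} applies.
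\end{proof}

\subsection{Proofs of Lemmas \ref{many} and \ref{decode}}\label{lemmas}

\begin{proof}[Proof of Lemma \ref{many}]
Let $m=6(k+1)$ and $n=mN$. Divide the positions $1,\dots,n$ into $m$ consecutive windows of length $N$. Let $U^s$ be the set of words of length $n$ in which at most $n/16$ of these positions fail to be $s$-clean. By Markov's inequality $\mu^s(U^s)\ge1/2$. So \eqref{logsum} and $\Phi_n(\mu^s)\ge0$ give $\ph(U^s)\ge(2Z_n)^{-2}$.

Fix $x\in U^+$ and $y\in U^-$. For each of these words, at most $m/8$ windows have fewer than $N/2$ clean positions. So at least $3(k+1)$ windows have $N/2$ or more clean positions for both words. Taking every third one, we find such windows with indices $i_0<\dots<i_k$, where $r_j:=i_j-i_{j-1}-1\ge2$.

Cut $x$ at one clean position in each of these windows, and do the same, independently, for $y$. There are at least $(N/2)^{2k+2}$ ways to do so. Each word is cut into an initial part, $k$ pieces and a final part. The $j$th piece has length between $r_jN$ and $(r_j+2)N\le2r_jN$. The parts determine $x$, $y$ and the cuts, and the product of their weights is at least $\ph(x)\ph(y)$. Summing over $x$, $y$ and the cuts,
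\[
\Big(\frac N2\Big)^{2k+2}(2Z_n)^{-4}\le\Big(\sum_{\ell\le n}Z_\ell\Big)^4\sum_{\substack{r_1,\dots,r_k\ge2\\ r_1+\dots+r_k\le m}}\ \prod_{j=1}^ka^+(r_jN)\,a^-(r_jN).
\]
The last sum has at most $2^m$ terms. If the conclusion failed for this $N$, that sum would be at most $(2e)^m(c_0N^2)^k$. Take $k$th roots and let $k\to\infty$. Since $\log Z_n=o(n)$, we would get $1/4\le(2e)^6c_0$. Thus $c_0=(2e)^{-6}/5$ works.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decode}]
We identify the subword $z_{a+1}\dots z_b$ with the interval $[a,b]$, and put $T(t)=S(z_1\dots z_t)$. If $[t,t']$ is an initial or final segment of a piece of sign $s$, then
\begin{equation}\label{slope}
|T(t')-T(t)-s(t'-t)|\le10^{-3}(t'-t)+L_0 .
\end{equation}

For $0\le j<J$, a \emph{$j$-interface} of a decomposition is the interval between two successive pieces of level greater than $j$. These two pieces are its \emph{flanks}, and they have length at least $L_{j+1}$. The levels of the pieces inside a $j$-interface form a string in $\Omega_j$, so the flanks have opposite signs. The \emph{orientation} is the sign of the left flank. The $0$-interfaces are the words $w_i$. For $j\ge1$, a $j$-interface is either a $(j-1)$-interface, or consists of three $(j-1)$-interfaces separated by two pieces of level $j$. By induction its length is at most $5L_j$. This gives the bound on $|z|$.

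\emph{Claim. Let $I,I'$ be $j$-interfaces of two decompositions of $z$. Suppose that they have the same orientation and that their left endpoints are within $L_{j+1}/2$. Then they carry the same string of levels, and the endpoints of corresponding $0$-interfaces are within $12L_0$.}

Write $I=[a,b]$ and $I'=[a',b']$, with $a\le a'$. If $b<a'$, then $[b,a']$ is an initial segment of the right flank of $I$ and a final segment of the left flank of $I'$. These have opposite signs, so \eqref{slope} gives $a'-b\le2L_0$. In all cases $a'-a\le7L_j$, and $I,I'\subset[a,a+12L_j]$. This proves the claim for $j=0$.

Let $j\ge1$, put $d_j=\lceil L_j/10\rceil$, and let $V=[a-20L_j,a+20L_j]$. In either decomposition, $V$ is made up of the $(j-1)$-interfaces in $I$ (respectively $I'$), together with initial or final segments of pieces of level at least $j$. These segments have length at most $40L_j$. If $[t,t']$ lies in such a segment, of sign $s$, then two applications of \eqref{slope} give
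\[
|T(t')-T(t)-s(t'-t)|\le0.08L_j+2L_0\le0.09L_j .
\]
So $T(t')-T(t)$ has sign $s$ when $t'-t=d_j$. We conclude:
\begin{itemize}
\item[$(*)$] if an interval of length $d_j$ in $V$ lies in a piece of level at least $j$ in each of the two decompositions, then these two pieces have the same sign.
\end{itemize}

Let $H=[c,d]$ be a $(j-1)$-interface in $I$. Its length is at most $L_j/40$. The interval $[c-d_j,d+d_j]$ must meet a $(j-1)$-interface $H'=[c',d']$ in $I'$. Otherwise it would lie in a single piece of the second decomposition, and one of $[c-d_j,c]$, $[d,d+d_j]$ would violate $(*)$. It follows that $|c-c'|\le L_j/4$. The interval of length $d_j$ ending at $\min\{c,c'\}$ lies in the left flanks of both $H$ and $H'$. By $(*)$ they have the same orientation.

The same argument applies with $I$ and $I'$ exchanged. Distinct $(j-1)$-interfaces of one decomposition are at least $L_j$ apart. So $H\mapsto H'$ is an order-preserving bijection, and the claim follows by induction on $j$.

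Finally, let $a_1<\dots<a_{2k-1}$ be the left endpoints of the $(J-1)$-interfaces, and put $a_0=0$. Classify the decompositions of $z$ by the integers $\lfloor2a_i/L_J\rfloor$. Since $a_i-a_{i-1}\le3L_J$, there are at most $7^{2k}$ classes. The orientation of the $i$th of these interfaces is always $(-1)^{i-1}$, so the claim applies to any two decompositions in one class. Hence all decompositions in a class have the same pattern, of some length $m\ge2k$, and there are at most $(24L_0+1)^{2m}$ of them. Each class contributes at most $7^{-2k}$ to the sum.
\end{proof}

\section{Application to hidden Gibbs measures}\label{hidden}

Let $\pi:A\to A'$ be any map to a countable alphabet; its fibres may be infinite. It acts letter by letter on words and points. Let $Y$ be the closure of $\pi(X)$. For $\F$ satisfying (C1) and (C4), define $\G=\{\log g_n\}_{n\ge1}$ on $Y$ by
\[
g_n(y)=\sum_{\pi(u)=y_1\dots y_n}\ \sup_{[u]}f_n ,
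\]
the sum being over allowable words. This is the sequence considered in \cite[Section 6]{ILY}. It is Bowen, it satisfies (C1) and (C4), and its weight is $\psi(v)=\ph(\pi^{-1}v)$.

\begin{teo}\label{factor}
Let $\F$ have tempered variation and satisfy (C1), (C4) and $P(\F)>-\infty$. Then $P(\G)=P(\F)$. The map $\mu\mapsto\pi\mu$ sends equilibrium states, classical equilibrium measures and Gibbs measures for $\F$ to measures of the same kind for $\G$. If $\F$ satisfies (i), (ii) or (iii) of Theorem \ref{main} and $\mu$ is its equilibrium state, then $\pi\mu$ is the only equilibrium state for $\G$. In the setting of Theorem \ref{gibbs}, $\pi\mu$ is also the only invariant Gibbs measure for $\G$.
\end{teo}

\begin{proof}
The weights $\ph$ and $\psi$ have the same $Z_n$. By the log-sum inequality, $\Phi_n(\pi\mu)$ computed for $\psi$ is at least $\Phi_n(\mu)$ computed for $\ph$. Also $H_1(\pi\mu)\le H_1(\mu)$. The Gibbs bounds, and conditions (G1) and (G2), pass to $\psi$ by summing over fibres, with the same $p$ and $K$. Now apply Proposition \ref{classical} and Theorems \ref{main} and \ref{gibbs}.
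\end{proof}

Combining this with Lemma \ref{aa} and Section \ref{vp}, we obtain an answer to the question following \cite[Theorem 6.2]{ILY}.

\begin{coro}
Let $\F$ be an almost-additive sequence with tempered variation on a finitely irreducible subshift, satisfying (C4). Then $\F$ and $\G$ have equilibrium states. They have classical equilibrium measures if \eqref{moment} holds. Both equilibrium states are unique if $M_n=O(K(n))$ for a doubling $K$ satisfying \eqref{test}.
\end{coro}

\section{Other applications: the optimal form of Bowen's condition}\label{bowen}

For a potential $f$, the numbers $M_n$ refer to $f_n=e^{S_nf}$.

\begin{teo}\label{sharp}
Let $K$ be non-decreasing and doubling. The following are equivalent.
\begin{itemize}
\item[(a)] $\sum_n n/K(n)^2=\infty$.
\item[(b)] Every weight satisfying (G1) with a constant multiple of $K$ has a unique equilibrium state.
\item[(c)] Every continuous potential on $\{-1,1\}^\N$ with $M_n=O(K(n))$ has a unique equilibrium measure.
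\end{itemize}
The implication from (c) to (a) holds without the doubling assumption.
\end{teo}

Theorem \ref{main} and Lemma \ref{aa} show that (a) implies (b) and (b) implies (c). For the remaining implication we assume $\sum n/K(n)^2<\infty$ and construct a potential with more than one equilibrium measure. The building block $E_h$ below is the total variation (or Potts) denoising functional. The proof is a Peierls argument, with contours obtained by the merging procedure known as rainflow counting.

\subsection{The potential}
For $x\ge0$ put
\[
\theta(x)=\sum_{j\ge0}K(2^j)^{-2}(1+2^{-j}x)^{-3},\qquad\kappa(x)=\tfrac12\log\frac{\theta(0)}{\theta(x)} .
\]
Since $K$ is non-decreasing, $\sum_j4^jK(2^j)^{-2}<\infty$, and so $\sum_m m\,\theta(m)<\infty$. Each summand of $\theta$ is decreasing and log-convex, with logarithmic derivative at least $-3/x$. Hence the same is true of $\theta$. The summand with $2^j\le n<2^{j+1}$ shows that $\theta(2n)\ge K(n)^{-2}/125$. Thus $\kappa$ is increasing and concave, $\kappa(0)=0$, and
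\begin{equation}\label{kappa}
\kappa'(x)\le\frac3{2x},\qquad\kappa(2n)\le\log K(n)+O(1),\qquad\sum_m me^{-2\kappa(m)}<\infty .
\end{equation}
For integers $h\ge1$ let $\rho_h=2\kappa(h)-\kappa(h-1)-\kappa(h+1)\ge0$. Then $\sum_h\rho_h=\kappa(1)$ and
\begin{equation}\label{rho}
\kappa(m)=\sum_h\rho_h\min\{h,m\},\qquad\sum_{h>m}\rho_h=\kappa(m+1)-\kappa(m)\le\frac3{2m}.
\end{equation}

Choose $\gamma_m\ge0$ tending to infinity so slowly that $\sum_m me^{-2\kappa(m)+4\gamma_m}<\infty$. Choose positive integers $\tau_h$ so large that $100m^3h\rho_h\le2^{-h}\tau_h$ for each of the finitely many $m$ with $\gamma_m<\kappa(h)$. By \eqref{rho}, the sum of $h\rho_h$ over those $h$ with $\kappa(h)\le\gamma_m$ is at most $\gamma_m$. Therefore
\begin{equation}\label{tau}
\sum_hh\rho_h\min\{1,100m^3/\tau_h\}\le\gamma_m+1 .
\end{equation}
Finally, put $\Delta_m=2\lambda+2\kappa(m)-4\gamma_m-12$, where $\lambda>0$ is so large that
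\begin{equation}\label{half}
\sum_{m\ge1}2m\Big(e^{-\Delta_m}+\frac3{100m^3}\Big)\le\frac12 .
\end{equation}

Let $\mathrm{ch}(y)$ be the number of sign changes in a word $y$. For $w\in\{-1,1\}^n$ define
\[
E_h(w)=\min_{y\in\{-1,1\}^n}\Big(\sum_{t=1}^n(1-w_ty_t)+h\,\mathrm{ch}(y)\Big).
\]
We call the expression being minimized the \emph{cost} of $y$. The function $E_h$ vanishes on words of length at most $1$, and $E_h(-w)=E_h(w)$. The defect $\delta_h(u,v)=E_h(uv)-E_h(u)-E_h(v)$ satisfies
\begin{equation}\label{defect}
0\le\delta_h(u,v)\le\min\{h,2|u|\}.
\end{equation}
For the lower bound, restrict a minimizer for $uv$. For the upper bounds, concatenate minimizers for $u$ and $v$, or extend a minimizer for $v$ by a constant. Define
\[
f(x)=-\lambda\,\mathrm{ch}(x_1x_2)-\sum_{h\ge1}\frac{\rho_h}{\tau_h}\sum_{i=1}^{\tau_h}\delta_h(x_1,x_2\dots x_i).
\]
The $h$th term is locally constant and bounded by $2\rho_h$. So $f$ is continuous, and $f(-x)=f(x)$.

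For a residue $r$ modulo $\tau_h$, cut $w$ into \emph{blocks} after every position congruent to $r$. Let $E_{h,r}(w)$ be the sum of $E_h$ over the blocks, and put
\[
\H(w)=\lambda\,\mathrm{ch}(w)+\sum_h\frac{\rho_h}{\tau_h}\sum_rE_{h,r}(w).
\]

\begin{lema}\label{var}
We have $0\le-S_nf(x)-\H(x_1\dots x_n)\le\lambda+\kappa(2n)$. In particular $M_n=O(K(n))$.
\end{lema}

\begin{proof}
Let $c_r(t)$ be the first integer which is at least $t$ and congruent to $r$. As $r$ runs over the residues, $c_r(t)-t+1$ runs over $1,\dots,\tau_h$. So the $h$th term of $-S_nf(x)$ is $\rho_h$ times the average over $r$ of
\[
\sum_{t=1}^n\big(E_h(x_t\dots x_{c_r(t)})-E_h(x_{t+1}\dots x_{c_r(t)})\big).
\]
This telescopes to $E_{h,r}(x_1\dots x_n)+\delta_h(u,v)$, where $u$ is the last block of $x_1\dots x_n$ and $v=x_{n+1}\dots x_{c_r(n)}$. Now use \eqref{defect}, \eqref{rho} and \eqref{kappa}.
\end{proof}

By \eqref{defect}, $\ph=e^{-\H}$ is a weight. Since $\kappa(2n)=o(n)$, Lemma \ref{var} shows that its free energy is $h_\mu(\sigma)+\int f\,d\mu$. So its equilibrium states are the equilibrium measures of $f$. From now on $q_n$ refers to this weight.

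\subsection{A Peierls estimate}
Given $w$, let $T(t)=w_1+\dots+w_t$. A \emph{leg} is an interval $[a,b]$, with $a<b$, on which $T$ stays between $T(a)$ and $T(b)$. It is rising or falling, and its \emph{height} is $|T(b)-T(a)|$.

\begin{lema}\label{legs}
Suppose that $u$ ends with a leg, and $v$ begins with a leg, both of height at least $h$. Then $\delta_h(u,v)=0$ if the two legs have the same direction, and $\delta_h(u,v)=h$ otherwise.
\end{lema}

\begin{proof}
Say that $u$ ends with a rising leg $[a,b]$. We claim that every $y$ ending in $-1$ has cost at least $E_h(u)+h$. Let $y_{t+1}\dots y_b$ be its final run of $-1$'s. If $t>a$, change that run to $+1$. This removes a sign change, and does not increase the sum because $T(b)\ge T(t)$. If $t\le a$, change $y_{a+1}\dots y_b$ to $+1$. This adds at most one sign change and lowers the sum by at least $2h$. The claim follows, and the analogous statements hold for falling legs and for $v$.

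If the directions agree, minimizers for $u$ and $v$ join without a sign change. If they disagree, any $y$ for $uv$ either has the wrong sign at the end of $u$, or has the wrong sign at the start of $v$, or changes sign at the junction. Each alternative costs an extra $h$.
\end{proof}

A \emph{zigzag of height $m$ at $b$} consists of legs $[a,b]$, $[b,c]$, $[c,d]$ of alternating directions such that:
\begin{itemize}
\item the middle leg has height $m$ and the other two have height at least $m$;
\item $c$ is the first time after $b$ at which $|T-T(b)|=m$;
\item $d-a\le100m^3$.
\end{itemize}

\begin{lema}\label{peierls}
For all $n,b,m$, the $q_n$-probability that there is a zigzag of height $m$ at $b$ is at most $e^{-\Delta_m}$.
\end{lema}

\begin{proof}
Let $w^*$ be obtained from $w$ by changing the sign of $u=w_{b+1}\dots w_c$. The time $c$ is given by the same rule for $w^*$ as for $w$, so $w\mapsto w^*$ is injective. It remains to show that $\H(w)-\H(w^*)\ge\Delta_m$. First, $\mathrm{ch}(w)-\mathrm{ch}(w^*)=2$.

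Put $e_{h,r}=E_{h,r}(w)-E_{h,r}(w^*)$. Changing the sign of the minimizers on $[b,c]$ shows that $e_{h,r}\ge-2h$ always. For all residues $r$ except a proportion at most $100m^3/\tau_h$, the interval $[a,d]$ lies in a single block $u_1uu_2$. We estimate $e_{h,r}$ for such $r$.

If $h\le m$, Lemma \ref{legs} gives
\[
E_h(u_1uu_2)=E_h(u_1)+E_h(u)+E_h(u_2)+2h,\qquad E_h(u_1(-u)u_2)=E_h(u_1)+E_h(u)+E_h(u_2).
\]
So $e_{h,r}=2h$.

If $h>m$, we use that every subword of $u$ has sum at most $m$ in absolute value. We claim that
\[
|u|-2m\le E_h(u_1uu_2)-E_h(u_1u_2)\le|u|+m .
\]
For the upper bound, extend a minimizer for $u_1u_2$ across $u$ by repeating its last entry on $u_1$. For the lower bound, suppose that a minimizer for $u_1uu_2$ has $i$ sign changes inside $u$. Deleting its part over $u$ lowers the cost by at least $|u|-(i+1)m+h\max\{i-1,0\}\ge|u|-2m$. The same bounds hold for $-u$, so $e_{h,r}\ge-3m$.

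For an exceptional residue these estimates fail by at most $4h$. By \eqref{tau} and \eqref{rho},
\begin{align*}
\H(w)-\H(w^*)&\ge2\lambda+2\sum_{h\le m}h\rho_h-3m\sum_{h>m}\rho_h-4(\gamma_m+1)\\
&=2\lambda+2\kappa(m)-5m\sum_{h>m}\rho_h-4(\gamma_m+1)\ \ge\ \Delta_m .\qedhere
\end{align*}
\end{proof}

\subsection{End of the proof of Theorem \ref{sharp}}
For $w$ of length $n$ we build, for each $m\ge1$, a possibly empty chain $\mathcal C_m$ of consecutive legs. They have alternating directions and heights at least $m$. The chain $\mathcal C_1$ consists of the maximal runs of $w$, and has total height $n$. Let $\nu_m$ be the number of legs of height $m$ in $\mathcal C_m$ which are interior, that is, neither first nor last.

As long as there is an interior leg of height $m$, merge it with its two neighbours. The union is a leg of height at least $m$. Each merger lowers the total height by $2m$ and lowers the number of interior legs of height $m$. So there are at most $\nu_m$ mergers. Afterwards, discard the first leg and the last leg if their height is $m$. What remains is $\mathcal C_{m+1}$. Thus
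\begin{equation}\label{height}
\text{total height of }\mathcal C_{h+1}\ \ge\ n-\sum_{m\le h}2m(\nu_m+1).
\end{equation}

Consider an interior leg $[b,c_0]$ of height $m$ in $\mathcal C_m$, with neighbours $[a,b]$ and $[c_0,d]$. The intervals $[a,d]$ obtained in this way cover each letter at most three times. So at most $3n/(100m^3)$ of them are longer than $100m^3$. Each of the others gives a zigzag of height $m$ at $b$, once $c_0$ is replaced by the first time after $b$ at which $T=T(c_0)$. By Lemma \ref{peierls}, the $q_n$-expectation of $\nu_m$ is at most $n(e^{-\Delta_m}+3/(100m^3))$. By \eqref{half} and \eqref{height}, the expected total height of $\mathcal C_{h+1}$ is at least $n/2-h(h+1)$.

Fix $\ell\in\N$ and take $h=4\ell$. A leg $[a,b]$ of height $m>4\ell$ satisfies
\[
\sum_{t=a}^{b-\ell}|T(t+\ell)-T(t)|\ge\Big|\sum_{i=0}^{\ell-1}\big(T(b-i)-T(a+i)\big)\Big|\ge\ell(m-2\ell)\ge\frac{\ell m}2 .
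\]
Sum this over the legs of $\mathcal C_{h+1}$, take expectations, divide by $n$ and let $n\to\infty$. We find that every limit point $\mu$ of $\mu^{(n)}$ satisfies
\[
\int\frac{|x_1+\dots+x_\ell|}{\ell}\,d\mu\ge\frac14\qquad\text{for all }\ell .
\]
By Theorem \ref{exist}, $\mu$ is an equilibrium measure for $f$. If it were the only one, it would be ergodic and invariant under $x\mapsto-x$. The integral would then tend to $0$ by the ergodic theorem. Hence $f$ has more than one equilibrium measure. \qed

\begin{rem}
Taking $K(n)=n\log(en)$ gives a potential with $\sum1/M_n=\infty$ and several equilibrium measures. So in Berbee's theorem the sum of the variations of $f$ cannot be replaced by the variation of $S_nf$. The same example, together with Theorem \ref{main}(iii) and Remark \ref{twosided}, shows that Pavlov's transition constant is $1$, for the limit and for the lower limit alike.
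\end{rem}

\begin{rem}
We do not know whether the doubling assumption can be dropped from parts (i) and (ii) of Theorem \ref{main}; it is not used in part (iii). The results of \cite{Pa} also cover general expansive systems and connecting words of unbounded length, which are not treated here.
\end{rem}

\end{document}
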